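\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\B{{\mathbb B}}
\def\Q{{\mathcal Q}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\Z{{\mathcal Z}}
\def\R{\mathbb{R}}
\def\HH{{\boldsymbol H}}
\def\VV{{\boldsymbol V}}
\def\VVp{{\boldsymbol V'}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ddt{\frac{\d}{\d t}}
\def\eps{\varepsilon}
\def\l{\langle}
\def\r{\rangle}
\DeclareMathOperator{\dist}{dist}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[NSV equations with memory and no damping]
{Navier-Stokes-Voigt equations with memory in 3D\\
without instantaneous viscosity or Ekman damping}
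\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Navier-Stokes-Voigt equations when a memory term is the only source of dissipation. A regular exponential attractor was known to exist in the presence of an additional Ekman damping. We remove the damping for every external force if the memory kernel $\mu$ is unbounded at zero, and for forces below an explicit multiple of $\sqrt{\mu(0)}$ otherwise. We also replace the Dafermos condition on $\mu$ by a necessary and sufficient one. An explicit example shows that the bound on the force is optimal, up to a numerical factor, among nonlinearities sharing the cancellation and the estimates of the convective term.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Given a smooth bounded domain $\Omega\subset\R^3$ and parameters $\alpha>0$ and $\beta\geq0$, we are concerned with the Navier-Stokes-Voigt (NSV) system with memory
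\begin{equation}
\label{NSV}
\begin{cases}
\displaystyle\partial_t(u-\alpha\Delta u)-\int_0^\infty g(s)\Delta u(t-s)\d s+\beta u+(u\cdot\nabla)u+\nabla\pi=f,\\
\operatorname{div}u=0,\qquad u_{|\partial\Omega}=0.
\end{cases}
\end{equation}
The velocity $u$ is prescribed for $t\leq0$, the force $f$ does not depend on time, and $g$ is a nonnegative convex function of unit mass. We write
$$\mu=-g'\qquad\text{and}\qquad\mu_0=\lim_{s\to0}\mu(s)\in(0,\infty].$$
Our main interest is the case $\beta=0$, where the Ekman damping $\beta u$ is absent.

If $g$ is the Dirac mass at zero, \eqref{NSV} reduces to the model of Oskolkov \cite{OSK}, whose attractors are studied in \cite{CZG,KT}. Gal and Tachim Medjo \cite{GTM} introduced the memory term alongside an instantaneous viscosity. The purely hereditary system \eqref{NSV} is the subject of the paper \cite{DGPT} by Di Plinio, Giorgini, Pata and Temam. They construct a regular exponential attractor when $\beta>0$ and $\mu$ obeys the Dafermos condition
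\begin{equation}
\label{DAF}
\mu'+\delta\mu\leq0\quad\text{for some }\delta>0.
\end{equation}
They also admit the weaker damping $\beta A^{-\vartheta}u$, where $A$ is the Stokes operator, at the price of more regularity of $f$ when $\vartheta\geq1/2$. For $\beta=0$ they treat only $f=0$, and point out that a dissipative estimate for the forced problem appears out of reach. The closest result without damping that we know of is due to Dell'Oro, Goubet, Mammeri and Pata \cite{DGMP}. It gives the global attractor for the one-dimensional Benjamin-Bona-Mahony equation with memory, assuming \eqref{DAF}, $\mu_0<\infty$ and a small force.

We prove that a regular exponential attractor exists in each of the following situations, where $\|\cdot\|_{-1}$ is the norm dual to $\|\nabla\cdot\|_{L^2}$ on solenoidal fields.
\begin{itemize}
\item[$\diamond$] $\beta=0$, $\mu_0=\infty$, and $f\in[L^2(\Omega)]^3$ is arbitrary. The singularity of $\mu$ may be as mild as one likes.
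\item[$\diamond$] $\beta=0$, $\mu_0<\infty$, and $\|f\|_{-1}^2\leq\alpha^{3/2}\mu_0$.
\item[$\diamond$] $\beta>0$, and both $\vartheta\geq0$ and $f\in[L^2(\Omega)]^3$ are arbitrary.
\end{itemize}
In all three, \eqref{DAF} is relaxed to
\begin{equation}
\label{NEC}
\mu(t+s)\leq\Theta\e^{-\delta t}\mu(s),\quad\forall\,t\geq0,\ s>0,
\end{equation}
for some $\Theta\geq1$ and $\delta>0$. This condition, familiar from linear viscoelasticity \cite{CP,PAT}, allows $\mu$ to have flat zones, and it turns out to be necessary even for a global attractor to exist. Theorem \ref{MAIN} contains the precise statement.

The proof rests on a comparison of two rates. After a bounded linear correction of the history is made, the force supplies energy at the constant rate $\frac14\|f\|_{-1}^2$, however large the solution is. On the other hand, we show that a solution of large energy dissipates at a mean rate bounded below by a multiple of $\mu_0$. This lower bound is obtained on time intervals, by testing the equation with an average of the history against the weight $-\mu'$.

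One case is not settled here: $\beta=0$, with a bounded kernel and a large force. We show that the energy cancellation and the Sobolev estimates of the convective term cannot suffice to settle it. Indeed, for an exponential kernel, there is a nonlinearity having these properties for which a single force sustains periodic orbits of arbitrarily large energy. For the true nonlinearity, we reduce that case to a Liouville property of the Euler-Voigt equation.

Sections \ref{secMS} and \ref{secDS} set up the problem. Section \ref{secD} contains the dissipative estimate, including a version that is uniform as the memory shortens and $\beta\to0$. Regular attracting sets are found in Section \ref{secR}. The main theorem is stated in Section \ref{secEA} and proved in Section \ref{secP}. Section \ref{secB} deals with bounded kernels and large forces, and Section \ref{secF} lists what remains open.

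\section{Mathematical Setting and Notation}
\label{secMS}

\noindent
Let $\HH$ and $\VV$ be the closures of the solenoidal test fields in $[L^2(\Omega)]^3$ and $[H^1_0(\Omega)]^3$. We write $\l\cdot,\cdot\r$ for the product of $\HH$ and for dualities, and $\|\cdot\|$ for the norm of $\HH$. The Stokes operator $A$ defines the spaces $V^r=\mathfrak D(A^{r/2})$, with products $\l\cdot,\cdot\r_r$ and norms $\|u\|_r=\|A^{r/2}u\|$. Thus $V^1=\VV$ and $V^{-1}=\VVp$. The operator $M=I+\alpha A$ is an isomorphism of $V^{r+1}$ onto $V^{r-1}$, and induces on $\VV$ the equivalent product and norm
$$\l u,v\r_*=\l Mu,v\r,\qquad\|u\|_*^2=\|u\|^2+\alpha\|u\|_1^2.$$

The Leray projection $B(u,v)$ of $(u\cdot\nabla)v$ satisfies
\begin{equation}
\label{B0}
\l B(u,v),v\r=0,
\end{equation}
and, by the H\"older and Sobolev inequalities,
\begin{equation}
\label{B1}
\begin{gathered}
\|B(u,v)\|_{-1}\leq C\|u\|_{L^4}\|v\|_{L^4},\\
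\|B(u,v)\|_{-1/2}\leq C\|u\|_1\|v\|_1,\qquad
\|B(u,v)\|\leq C\|u\|_1\|v\|_{3/2}.
\end{gathered}
\end{equation}
We set
$$K=\sup_{0\neq u\in\VV}\frac{\|B(u,u)\|_{-1}}{\|u\|_*^2}.$$
The Ladyzhenskaya inequality (see \cite{TEM}) gives
$\|B(u,u)\|_{-1}\leq\|u\|_{L^4}^2\leq2\|u\|^{1/2}\|u\|_1^{3/2}$. Hence, for every $\Omega$,
\begin{equation}
\label{K}
K^2\leq\tfrac{3\sqrt3}{4}\alpha^{-3/2}<2\alpha^{-3/2}.
\end{equation}

The kernel $\mu\geq0$ is always nonincreasing, summable on $\R^+=(0,\infty)$, and absolutely continuous on compact subsets of $\R^+$. We put
$$g(s)=\int_s^\infty\mu(\sigma)\d\sigma,\qquad\kappa=g(0),\qquad m=-\mu'.$$
The normalization $\int_0^\infty g(s)\d s=1$ is equivalent to
\begin{equation}
\label{MOM}
\int_0^\infty s^2m(s)\d s=2.
\end{equation}
The history spaces and the phase spaces are
$$\M^r=L^2_\mu(\R^+;V^{r+1}),\qquad\H^r=V^{r+1}\times\M^r,$$
with
$$\|(u,\eta)\|_{\H^r}^2=\|u\|_r^2+\alpha\|u\|_{r+1}^2+\|\eta\|_{\M^r}^2,$$
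and the index $r=0$ is omitted. The right translations $\Sigma(t)$, given by $[\Sigma(t)\eta](s)=\eta(s-t)$ for $s>t$ and by zero otherwise, form a contraction semigroup on $\M$, whose generator we call $T$. When \eqref{NEC} holds,
\begin{equation}
\label{CONS}
\|\Sigma(t)\eta\|_\M^2\leq\Theta\e^{-\delta t}\|\eta\|_\M^2,\qquad
g\leq\frac\Theta\delta\mu,\qquad\int_0^\infty s^2\mu(s)\d s<\infty.
\end{equation}
Note that \eqref{DAF} is \eqref{NEC} with $\Theta=1$.

\subsection*{General agreement}
We take $f\in\HH$, its gradient part being absorbed in the pressure. The positive constants $C,c,\omega$ and the increasing function $\Q$ may change from line to line. They may depend on the structural parameters and on $\|f\|$ (in Section \ref{secD}, only through $\|f\|_{-1}$), but not on time or on the initial data. The closed ball of radius $R$ about zero in a space $\mathcal X$ is $\B_{\mathcal X}(R)$.

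\section{The Dynamical System}
\label{secDS}

\noindent
In terms of the Dafermos variable $\eta^t(s)=\int_0^su(t-\sigma)\d\sigma$ (see \cite{DAF}), the problem studied in \cite{DGPT} is
\begin{equation}
\label{SYS}
\begin{cases}
\displaystyle M\partial_tu+\int_0^\infty\mu(s)A\eta(s)\d s=G,\\
\partial_t\eta=T\eta+u,
\end{cases}
\end{equation}
with
\begin{equation}
\label{G}
G=f-\beta A^{-\vartheta}u-B(u,u),\qquad\vartheta\geq0.
\end{equation}
System \eqref{NSV} corresponds to $\vartheta=0$. The second equation is meant in the mild sense, that is,
\begin{equation}
\label{REP}
\eta^t(s)=X(t)-X(t-s),\quad\text{where}\quad
X(t)=\begin{cases}\int_0^tu(\sigma)\d\sigma,&t\geq0,\\-\eta^0(-t),&t<0.\end{cases}
\end{equation}
The energy of $U=(u,\eta)$ is $\E(t)=\frac12\|U(t)\|_\H^2$, and we define
$$\Pi[\eta]=\frac12\int_0^\infty m(s)\|\eta(s)\|_1^2\d s,\qquad\Pi(t)=\Pi[\eta^t].$$

\begin{lemma}
\label{lemID}
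Let $u\in\mathcal C([0,\infty),\VV)$ and $\eta^0\in\M$, and let $\eta$ be given by \eqref{REP}. Then $\Pi$ is locally summable and, in the integrated sense,
\begin{equation}
\label{ID}
\frac12\ddt\|\eta\|_\M^2+\Pi=\l\eta,u\r_\M.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $r<\tau$, integrate the $t$-derivative of $\frac12\mu(t-r)\|X(t)-X(r)\|_1^2$ over $\max\{r,0\}<t<\tau$. There is no contribution from $t=r$, since $s^2\mu(s)\to0$ as $s\to0$. Then integrate in $r$, using the Tonelli theorem for the term containing $m$.
\end{proof}

For $G=0$, system \eqref{SYS} is a bounded perturbation of $(\partial_tu,\partial_t\eta)=(0,T\eta)$. It generates a linear semigroup $L(t)$ on $\H$, which is contractive by \eqref{ID}. For $G\in\mathcal C([0,\infty),\VVp)$, the solution is
\begin{equation}
\label{DUH}
U(t)=L(t)U_0+J[G](t),\qquad J[G](t)=\int_0^tL(t-s)\big(M^{-1}G(s),0\big)\d s,
\end{equation}
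and $u\in\mathcal C^1([0,\infty),\VV)$. The map $u\mapsto G$ in \eqref{G} is Lipschitz from bounded subsets of $\VV$ to $\VVp$, and \eqref{B0} and \eqref{ID} give
\begin{equation}
\label{EN}
\ddt\E+\Pi+\beta\|u\|_{-\vartheta}^2=\l f,u\r.
\end{equation}
Therefore, as in \cite[Section 3]{DGPT}, problem \eqref{SYS}-\eqref{G} generates a semigroup $S(t)$ on $\H$. It is jointly continuous in time and data, and trajectories from a bounded set are bounded on bounded time intervals. None of this requires \eqref{NEC}.

\section{Dissipativity}
\label{secD}

\noindent
Our assumption on the damping and on the force is
\begin{equation}
\label{HYP}
\beta>0\qquad\text{or}\qquad K^2\|f\|_{-1}^2<2\mu_0.
\end{equation}
It is no restriction at all when $\mu_0=\infty$. By \eqref{K}, it holds whenever $\|f\|_{-1}^2\leq\alpha^{3/2}\mu_0$.

\begin{theorem}
\label{thD}
Assume \eqref{NEC} and \eqref{HYP}. Then every solution satisfies
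\begin{equation}
\label{DISS}
\E(t)\leq4\max\{\E(0)-ct,0\}+C,\quad\forall\,t\geq0.
\end{equation}
\end{theorem}

In particular, $S(t)$ has an absorbing ball $\mathcal B_0$. Since $x\leq c\e^{x/c}$, we also have $\E(t)\leq\Q(\E(0))\e^{-t}+C$. Condition \eqref{NEC} is in force throughout this section.

\subsection{Technical lemmas}
Under \eqref{DAF}, $\Pi$ controls $\|\eta\|_\M^2$ at each time. Under \eqref{NEC} it still does so on average. The argument is a form of the strong positivity of convex kernels (cf.\ \cite{NS}).

\begin{lemma}
\label{lemH}
In the setting of Lemma \ref{lemID}, for every $\tau>0$,
$$\int_0^\tau\|\eta^t\|_\M^2\d t\leq C\Big(\|\eta^0\|_\M^2+\|\eta^\tau\|_\M^2+\int_0^\tau\Pi\,\d t\Big).$$
\end{lemma}

\begin{proof}
For $\nu\in\R$, let
$$p(\nu)=\int_0^\infty\mu(s)(1-\cos\nu s)\d s,\qquad q(\nu)=\int_0^\infty m(s)(1-\cos\nu s)\d s.$$
By \eqref{CONS}, $p(\nu)\leq C\min\{1,\nu^2\}$. Restrict the integral defining $q$ to a compact subinterval of $\R^+$ on which $m$ has positive mass. The resulting function is continuous, is positive for $\nu\neq0$, is asymptotic to a positive multiple of $\nu^2$ at zero, and has a positive limit at infinity by the Riemann-Lebesgue lemma. Hence $p\leq Cq$.

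Let $\tilde u$ equal $u$ on $[0,\tau]$ and zero elsewhere, and put $\zeta^t(s)=\int_{t-s}^t\tilde u(\sigma)\d\sigma$. By the Plancherel theorem,
$$\int_0^\infty\|\zeta^t(s)\|_1^2\d t=\frac1\pi\int_\R\frac{1-\cos\nu s}{\nu^2}\|\widehat{\tilde u}(\nu)\|_1^2\d\nu.$$
Integrating against $\mu$ and against $m$, we deduce that
$$\int_0^\infty\|\zeta^t\|_\M^2\d t\leq C\int_0^\infty\Pi[\zeta^t]\d t.$$
Now $\zeta^t=\eta^t-\Sigma(t)\eta^0$ for $t\leq\tau$, and $\zeta^t=\Sigma(t-\tau)\zeta^\tau$ for $t\geq\tau$. Moreover, \eqref{ID} with $u=0$ gives $\int_0^\infty\Pi[\Sigma(t)\xi]\d t\leq\frac12\|\xi\|_\M^2$ for every $\xi\in\M$. Thus
$$\int_0^\infty\Pi[\zeta^t]\d t\leq2\int_0^\tau\Pi\,\d t+\|\eta^0\|_\M^2+\frac12\|\eta^\tau-\Sigma(\tau)\eta^0\|_\M^2.$$
The remaining part $\Sigma(t)\eta^0$ of $\eta^t$ is controlled by \eqref{CONS}.
\end{proof}

For $h\in\VV$, we introduce the shifted dissipation
$$\Pi_h(t)=\frac12\int_0^\infty m(s)\|\eta^t(s)-sh\|_1^2\d s.$$
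By \eqref{MOM}, $\Pi\leq2\Pi_h+2\|h\|_1^2$. The essential feature of the next lemma is the explicit constant in front of the last integral.

\begin{lemma}
\label{lemO}
Let $0<a<\mu_0$ and $\sigma\in(0,1]$. There is $C=C(a,\sigma)$ such that, for all $\tau\geq1$, $h\in\VV$ and $G\in\mathcal C([0,\infty),\VVp)$, every solution to \eqref{SYS} satisfies
$$2\int_0^\tau\E\,\d t\leq(\sigma\tau+C)E+C\int_0^\tau\big(\Pi_h+\|h\|_1^2\big)\d t+\sqrt{\frac2a}\int_0^\tau\|G\|_{-1}\sqrt{\Pi_h}\,\d t,$$
where $E=\max_{[0,\tau]}\E$.
\end{lemma}

\begin{proof}
Choose $0<s_1<s_2$ with $\mu(s_2)>0$ and $\mu(s_1)-\mu(s_2)=a$. We may assume $\tau>s_2$, since otherwise the left-hand side is at most $2s_2E$. The function $\phi=a^{-1}m\mathbf 1_{(s_1,s_2)}$ is a probability density. For $t\in[s_2,\tau]$, define
\begin{equation}
\label{Y}
y(t)=\int_{s_1}^{s_2}\phi(s)\big[\eta^t(s)-sh\big]\d s.
\end{equation}
The Jensen inequality and \eqref{REP} yield
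\begin{equation}
\label{Y1}
\|y\|_1^2\leq\frac2a\Pi_h,\qquad\|y\|_1\leq C\big(\sqrt E+\|h\|_1\big),\qquad\partial_ty=u-\phi*u,
\end{equation}
where $(\phi*u)(t)=\int\phi(s)u(t-s)\d s$. Consequently,
\begin{equation}
\label{VIR}
\|u\|_*^2=\ddt\l u,y\r_*+\l u,\phi*u\r_*+\l\eta,y\r_\M-\l G,y\r.
\end{equation}

Pick $\psi\in\mathcal C_c^1(s_1,s_2)$ with $\|\phi-\psi\|_{L^1}\leq\sigma/4$. An integration by parts gives $(\psi*u)(t)=-\int\psi'(s)\eta^t(s)\d s$. As $\mu\geq\mu(s_2)>0$ on the support of $\psi$, we obtain
\begin{equation}
\label{Y2}
\|\phi*u\|_*\leq\frac\sigma2\sqrt E+C\|\eta\|_\M.
\end{equation}
Hence the last three terms of \eqref{VIR} obey
\begin{align*}
|\l u,\phi*u\r_*|&\leq\sigma E+C\|\eta\|_\M^2,\\
|\l\eta,y\r_\M|&\leq\sqrt\kappa\,\|\eta\|_\M\|y\|_1\leq\|\eta\|_\M^2+C\Pi_h,\\
|\l G,y\r|&\leq\sqrt{2/a}\,\|G\|_{-1}\sqrt{\Pi_h}.
\end{align*}
Integrate \eqref{VIR} over $[s_2,\tau]$. The boundary terms, and the integral of $\|u\|_*^2$ over $[0,s_2]$, are at most $C(E+\|h\|_1^2)$. Adding $\int_0^\tau\|\eta\|_\M^2\d t$ to both sides and applying Lemma \ref{lemH} finishes the proof.
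\end{proof}

\subsection{Energy functionals}
From now on,
$$h=\frac12A^{-1}f,\qquad\Gamma=\|h\|_1^2=\frac14\|f\|_{-1}^2.$$
For a solution to \eqref{SYS}-\eqref{G}, we set
$$D=\Pi_h+\beta\|u\|_{-\vartheta}^2$$
and
$$\Lambda(t)=\E(t)-\int_0^\infty\varpi(s)\l f,\eta^t(s)\r\d s,\qquad\varpi(s)=\frac{s\mu(s)+g(s)}2.$$
A correction of this type, with the weight $\mu/\kappa$, is used in \cite{DGMP}. The weight $\varpi$ is chosen so as to complete a square, and it requires no bound on $\mu$ at zero.

\begin{lemma}
\label{lemL}
We have $|\Lambda-\E|\leq C\sqrt\E$ and
\begin{equation}
\label{LAM}
\ddt\Lambda+D=\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{CONS}, $\varpi^2/\mu$ is summable on $\{\mu>0\}$, which gives the first claim. Next, $\int_0^\infty\varpi(s)\d s=1$ and $\varpi'(s)=-sm(s)/2$. Arguing as in Lemma \ref{lemID} with the function $\varpi(t-r)\l f,X(t)-X(r)\r$, we find
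$$\ddt\int_0^\infty\varpi(s)\l f,\eta(s)\r\d s=\l f,u\r-\int_0^\infty sm(s)\l h,\eta(s)\r_1\d s.$$
The last integral converges absolutely, with the bound $2\|h\|_1\sqrt\Pi$, and by \eqref{MOM} it equals $\Pi-\Pi_h+\Gamma$. Subtracting from \eqref{EN}, we get \eqref{LAM}.
\end{proof}

\subsection{Proof of Theorem \ref{thD}}
The theorem is reduced to the following claim: there exist $\Gamma'>\Gamma$, $\tau\geq1$ and $E_0>0$ such that, for every solution,
\begin{equation}
\label{CLAIM}
\int_0^\tau D\,\d t\leq\Gamma'\tau\quad\Longrightarrow\quad\E(0)\leq E_0.
\end{equation}

\smallskip\noindent{\bf Step 1: proof of the claim.}
The inequality
$$\|B(u,u)\|_{-1}\leq k\|u\|_*^2+C_k\sqrt\beta\,\|u\|_{-\vartheta}\|u\|_*$$
always holds with $k=K$ and $C_k=0$. If $\beta>0$, it holds for every $k>0$, by \eqref{B1} and the Ehrling lemma applied to $\VV\Subset L^4$ with the weaker norm $\|\cdot\|_{-\vartheta}$. Owing to \eqref{HYP}, we can therefore fix $k$, $a<\mu_0$ and $\Gamma'>\Gamma$ such that
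$$\theta=k\sqrt{2\Gamma'/a}<1.$$
The constants $C$ in this step do not depend on $\tau\geq1$.

Suppose that $\int_0^\tau D\,\d t\leq\Gamma'\tau$, and let $E=\max_{[0,\tau]}\E$. By \eqref{LAM}, the oscillation of $\Lambda$ on $[0,\tau]$ is at most $\Gamma'\tau$. Thus
\begin{equation}
\label{FLAT}
\E(t)\geq E-C\sqrt E-\Gamma'\tau,\quad\forall\,t\in[0,\tau].
\end{equation}
On the same interval, the function $G$ in \eqref{G} satisfies
$$\|G\|_{-1}\leq2kE+C+C(1+\sqrt E)\sqrt D.$$
Since $\Pi_h\leq D$ and $\int_0^\tau\sqrt D\,\d t\leq\tau\sqrt{\Gamma'}$, it follows that
$$\sqrt{\frac2a}\int_0^\tau\|G\|_{-1}\sqrt{\Pi_h}\,\d t\leq2\theta\tau E+C\tau(1+\sqrt E).$$
We insert this bound and \eqref{FLAT} in Lemma \ref{lemO}, with $\sigma=1-\theta$. Dividing by $\tau$, we arrive at
$$\Big(1-\theta-\frac C\tau\Big)E\leq C\big(\tau+\sqrt E\big).$$
Once $\tau$ is fixed so large that the coefficient on the left is at least $(1-\theta)/2$, this bounds $E$ and proves \eqref{CLAIM}.

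\smallskip\noindent{\bf Step 2: \eqref{CLAIM} implies \eqref{DISS}.}
By Lemma \ref{lemL},
$$\tfrac12\E-C\leq\Lambda\leq2\E+C\qquad\text{and}\qquad\ddt\Lambda\leq\Gamma.$$
Put $c=(\Gamma'-\Gamma)/2$ and let $n\geq0$ be an integer. If $\E(n\tau)>E_0$, then \eqref{CLAIM} and \eqref{LAM} give $\Lambda((n+1)\tau)\leq\Lambda(n\tau)-2c\tau$. Otherwise, $\Lambda((n+1)\tau)\leq C_1$ for a fixed constant $C_1$. By induction,
$$\Lambda(n\tau)\leq\max\{\Lambda(0)-2cn\tau,C_1\}.$$
As $\Lambda$ increases by at most $\Gamma\tau$ on an interval of length $\tau$, estimate \eqref{DISS} follows.
\qed

\subsection{Short memory}
Consider the kernels $g_\eps(s)=\eps^{-1}g(s/\eps)$, which tend to the Dirac mass as $\eps\to0$. In \cite[Section 9, IV]{DGPT}, the lack of estimates at $\beta=0$ leads the authors to expect a constraint $\beta\geq F(\eps)$ in the double limit $\eps,\beta\to0$. The dissipative estimate needs no such constraint.

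\begin{corollary}
\label{corU}
Let $f\in\HH$ be arbitrary, and let $\eps_0\in(0,1]$ satisfy $\eps_0^2K^2\|f\|_{-1}^2<2\mu_0$. For the problem with kernel $g_\eps$, estimate \eqref{DISS} holds with $c$ and $C$ independent of $\eps\in(0,\eps_0]$ and $\beta\in[0,1]$.
\end{corollary}

\begin{proof}
We follow the constants, using $\mu_\eps(s)=\eps^{-2}\mu(s/\eps)$. Condition \eqref{NEC} holds with $\delta/\eps$ in place of $\delta$, and
$$p_\eps(\nu)=\eps^{-1}p(\eps\nu)\leq C\eps^{-1}q(\eps\nu)=C\eps q_\eps(\nu).$$
So Lemma \ref{lemH} holds with constant $C\eps$. In Lemma \ref{lemO}, use $\eps^{-1}\phi(s/\eps)$ and $\eps^{-1}\psi(s/\eps)$ in place of $\phi$ and $\psi$. Then $\|y\|_1^2\leq2\eps^2\Pi_h/a$, the constant $\kappa$ becomes $\kappa/\eps$, and the last term of \eqref{Y2} becomes $C\eps^{-1/2}\|\eta\|_\M$. The resulting factor $\eps^{-1}$ in front of $\|\eta\|_\M^2$ is cancelled by the constant of Lemma \ref{lemH}. Hence Lemma \ref{lemO} holds with $\eps\sqrt{2/a}$ in place of $\sqrt{2/a}$ and with $C$ independent of $\eps$. Lemma \ref{lemL} is uniform as well, because $\int\varpi_\eps^2/\mu_\eps=\eps\int\varpi^2/\mu$. Steps 1 and 2 now apply with $k=K$, $C_k=0$ and $\theta=\eps_0K\sqrt{2\Gamma'/a}<1$.
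\end{proof}

\section{Regular Exponentially Attracting Sets}
\label{secR}

\noindent
In this section we assume only \eqref{NEC} and \eqref{DISS}. A set $\mathcal X\subset\H$ is called \emph{exponentially attracting} if, for some $\omega>0$,
$$\dist_\H\big(S(t)\B_\H(R),\mathcal X\big)\leq\Q(R)\e^{-\omega t},\quad\forall\,R,t\geq0,$$
where $\dist_\H$ is the Hausdorff semidistance.

\begin{lemma}
\label{lemS}
For every $r\geq0$, we have $\|L(t)U_0\|_{\H^r}\leq C\e^{-\omega t}\|U_0\|_{\H^r}$. Consequently,
\begin{equation}
\label{J}
\|J[G](t)\|_{\H^r}\leq C\int_0^t\e^{-\omega(t-s)}\|G(s)\|_{r-1}\d s.
\end{equation}
\end{lemma}

\begin{proof}
When $G=0$, the energy is nonincreasing and $\int_0^\tau\Pi\,\d t\leq\E(0)$. Lemma \ref{lemO} with $h=0$ and $\sigma=1$ gives $2\tau\E(\tau)\leq(\tau+C)\E(0)$. Hence $L(\tau)$ is a strict contraction of $\H$ for large $\tau$. The case $r>0$ follows because $L(t)$ commutes with $A^{r/2}$.
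\end{proof}

Let $\Z(R)$ be the set of those $(u,\eta)\in\B_{\H^1}(R)$ for which $\eta:[0,\infty)\to\VV$ is Lipschitz with constant $R$ and $\eta(0)=0$. If $\eta^0$ has these two properties and $\|u(t)\|_1\leq R$ for all $t$, then the function $X$ in \eqref{REP} is Lipschitz on $\R$ with constant $R$. In that case $\eta^t$ has the same two properties, and
\begin{equation}
\label{LIPETA}
\|\eta^t-\eta^{t'}\|_\M\leq2R\sqrt\kappa\,|t-t'|.
\end{equation}

\begin{proposition}
\label{propK}
There is a closed, positively invariant and exponentially attracting set $\K\subset\H$ which is bounded in $\H^1$ and satisfies
\begin{equation}
\label{LIPT}
\|S(t)U_0-S(t')U_0\|_\H\leq C|t-t'|,\quad\forall\,U_0\in\K,\ t,t'\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Let $U_0\in\mathcal B_0$, so that $\|S(t)U_0\|_\H\leq C$. Write $u=v+w$ according to the two terms of \eqref{DUH}. By \eqref{B1}, $\|G\|_{-1/2}\leq C$. Lemma \ref{lemS} then gives
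\begin{equation}
\label{VW}
\|v(t)\|_1\leq C\e^{-\omega t},\qquad\|w(t)\|_{3/2}\leq C.
\end{equation}
Split $G=G_1+G_2$, where
$$G_1=-B(u,v),\qquad G_2=f-\beta A^{-\vartheta}u-B(u,w).$$
From \eqref{B1} and \eqref{VW}, $\|G_1(t)\|_{-1}\leq C\e^{-\omega t}$ and $\|G_2(t)\|\leq C$. By \eqref{J}, the function $J[G_2]$ is bounded in $\H^1$. Its initial history is zero, so it takes values in some fixed $\Z(R_1)$. Moreover,
$$\|S(t)U_0-J[G_2](t)\|_\H\leq\|L(t)U_0\|_\H+\|J[G_1](t)\|_\H\leq C\e^{-\omega t/2}.$$
Since $\mathcal B_0$ is absorbing, $\Z(R_1)$ is exponentially attracting.

Now let $U_0\in\Z(R_1)$. The trajectory is again bounded in $\H$, so \eqref{VW} holds, and in addition $\|v\|_2\leq C$. Hence $\|u\|_{3/2}\leq C$ and $\|G\|\leq C$, and \eqref{DUH} and \eqref{J} give $\|S(t)U_0\|_{\H^1}\leq C$. The equation yields $\|\partial_tu\|_1\leq C$, which together with \eqref{LIPETA} proves \eqref{LIPT} for these data. We take as $\K$ the closure in $\H$ of $\bigcup_{t\geq0}S(t)\Z(R_1)$. Invariance and \eqref{LIPT} pass to the closure by continuity, and the bound in $\H^1$ does so by weak lower semicontinuity.
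\end{proof}

\section{Exponential Attractors}
\label{secEA}

\begin{definition}
An \emph{exponential attractor} is a compact, positively invariant, exponentially attracting subset of $\H$ of finite fractal dimension. The \emph{global attractor} is the compact set $\mathfrak A\subset\H$ such that $S(t)\mathfrak A=\mathfrak A$ for all $t\geq0$ and $\dist_\H(S(t)\mathcal B,\mathfrak A)\to0$ for every bounded $\mathcal B\subset\H$.
\end{definition}

We can now state the main result.

\begin{theorem}
\label{MAIN}
Let $\beta\geq0$, $\vartheta\geq0$ and $f\in\HH$. If $\beta=0$ and $\mu_0<\infty$, assume that $K^2\|f\|_{-1}^2<2\mu_0$. Then the following are equivalent.
\begin{itemize}
\item[{\bf(i)}] The kernel satisfies \eqref{NEC}.
\item[{\bf(ii)}] $S(t)$ has an exponential attractor $\mathfrak E$, bounded in $\H^1$.
\item[{\bf(iii)}] $S(t)$ has the global attractor $\mathfrak A$.
\end{itemize}
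When they hold, $\mathfrak A$ is bounded in $\H^1$ and has finite fractal dimension in $\H$.
\end{theorem}

\begin{corollary}
Let $\beta=0$ and assume \eqref{NEC}. If $\mu$ is unbounded, an exponential attractor exists for every $f\in\HH$. If $\mu$ is bounded and $f\in\HH$ is given, an exponential attractor exists for the kernel $g_\eps$ whenever $\eps^2\|f\|_{-1}^2\leq\alpha^{3/2}\mu_0$.
\end{corollary}

The first assertion applies, for instance, to the normalized multiples of $s^{-\gamma}\e^{-s}$ with $0<\gamma<1$, and of $\e^{-s}\log(1+1/s)$.

\section{Proof of Theorem \ref{MAIN}}
\label{secP}

\noindent
A continuous semigroup with a compact attracting set has the global attractor, which is contained in that set. Hence (ii) implies (iii), as well as the last assertion of the theorem.

\subsection*{$\bullet$ (i) implies (ii)}
Theorem \ref{thD} and Section \ref{secR} apply. We use the covering method of \cite{CL,EMZ} and the transitivity of exponential attraction \cite{FGMZ}; see \cite{DGP} for a general result on equations with memory. The details are short enough to be included.

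Let $\bar U=(\bar u,\bar\eta)$ be the difference of two solutions with data in a fixed ball containing $\mathcal B_0$ and $\K$. It solves \eqref{SYS} with
$$\bar G=-\beta A^{-\vartheta}\bar u-B(u_1,\bar u)-B(\bar u,u_2),\qquad\|\bar G\|_{-1}\leq C\|\bar u\|_{L^4}.$$
By \eqref{DUH}, the Gronwall lemma and the equation,
\begin{equation}
\label{LIP}
\|\bar U(t)\|_\H+\|\partial_t\bar u(t)\|_1\leq C\e^{Ct}\|\bar U(0)\|_\H.
\end{equation}
By Lemma \ref{lemS}, we can fix $t_*>0$ such that
\begin{equation}
\label{QS}
\|\bar U(t_*)\|_\H\leq\frac14\|\bar U(0)\|_\H+C\|\bar u\|_{\mathcal C([0,t_*],L^4)}.
\end{equation}

Take a subset of $\K$ of diameter at most $d$. By \eqref{LIP}, the corresponding velocities lie in a ball of radius $Cd$ of $\mathcal C^1([0,t_*],\VV)$, a space compactly embedded in $\mathcal C([0,t_*],L^4)$. We can therefore divide the subset into at most $N$ parts, with $N\geq2$ independent of the subset and of $d$, on each of which the last term of \eqref{QS} is at most $d/4$. The image of each part under $S(t_*)$ has diameter at most $d/2$. By iteration, $S(nt_*)\K$ is the union of at most $N^n$ sets of diameter at most $C2^{-n}$.

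Let $P_n$ contain one point from each of these sets, and define
$$F_0=P_0,\qquad F_{n+1}=P_{n+1}\cup S(t_*)F_n,\qquad\mathfrak E_*=\overline{\textstyle\bigcup_nF_n}\subset\K.$$
Then $F_n\subset S(nt_*)\K$ has at most $(n+1)N^n$ points, $S(t_*)\mathfrak E_*\subset\mathfrak E_*$, and
$$\dist_\H(S(nt_*)\K,\mathfrak E_*)\leq C2^{-n}.$$
Since $\mathfrak E_*\subset F_0\cup\dots\cup F_{n-1}\cup\overline{S(nt_*)\K}$, it is covered by $(n+1)^2N^n$ balls of radius $C2^{-n}$. So it is compact, of fractal dimension at most $\log_2N$. By \eqref{LIPT} and \eqref{LIP}, the set
$$\mathfrak E=\bigcup_{0\leq t\leq t_*}S(t)\mathfrak E_*\subset\K$$
is a Lipschitz image of $[0,t_*]\times\mathfrak E_*$. Hence it is compact and of finite fractal dimension. It is also positively invariant, and it attracts $\K$ exponentially.

Finally, for $U_0\in\mathcal B_0$, approximate $S(t_1)U_0$ by a point of $\K$ and use \eqref{LIP}. This gives
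$$\dist_\H(S(t_1+t_2)U_0,\mathfrak E)\leq C\e^{Ct_2-\omega t_1}+C\e^{-\omega t_2}.$$
Taking $t_2$ to be a small fixed multiple of $t_1$, we see that $\mathfrak E$ attracts $\mathcal B_0$, and thus every bounded set, exponentially.
\qed

\subsection*{$\bullet$ (iii) implies (i)}
This is a nonlinear counterpart of the necessity result in \cite{CP}. Fix $t>0$ such that $\dist_\H(S(t)\B_\H(1),\mathfrak A)<1/2$. Let $e\in\VV$ and $\xi\in L^2_\mu(\R^+;\R)$ be unit vectors, and consider the solutions $(u_n,\eta_n)$ with data $(0,\eta_n^0)$, where
$$\eta_n^0(s)=\xi(s)\sin(ns)\,e.$$
By the Riemann-Lebesgue lemma, $\chi_n=\Sigma(t)\eta_n^0$ tends weakly to zero in $\M$, and
$$\|\chi_n\|_\M^2\to\ell=\frac12\int_0^\infty\mu(t+s)\xi(s)^2\d s.$$
For $s>t$ we have $\eta_n^t(s)=\chi_n(s)+X_n(t)$, where $X_n(t)=\int_0^tu_n(\sigma)\d\sigma$ is bounded in $\VV$. Thus
$$\l\eta_n^t,\chi_n\r_\M=\|\chi_n\|_\M^2+\l X_n(t),e\r_1\int_0^\infty\mu(t+s)\xi(s)\sin(ns)\d s\to\ell.$$
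Choose $\zeta_n$ in the projection of $\mathfrak A$ onto $\M$ with $\|\eta_n^t-\zeta_n\|_\M\leq1/2$. By compactness, $\l\zeta_n,\chi_n\r_\M\to0$. Therefore $\ell\leq\sqrt\ell/2$, that is, $\ell\leq1/4$. Since $\xi$ is arbitrary and $\mu$ is continuous, $\mu(t+s)\leq\mu(s)/2$ for all $s>0$. Iterating and using monotonicity, we obtain \eqref{NEC} with $\Theta=2$ and $\delta=t^{-1}\log2$.
\qed

\section{Bounded Kernels and Large Forces}
\label{secB}

\noindent
In this section $\beta=0$. The proofs above use only the bilinearity of $B$, the properties \eqref{B0}-\eqref{B1}, and the value of $K$. Theorem \ref{MAIN} therefore holds for every bilinear operator satisfying \eqref{B0}-\eqref{B1}. In that class, the condition $K^2\|f\|_{-1}^2<2\mu_0$ can be improved by at most a numerical factor. Testing a method on a modified nonlinearity is in the spirit of \cite{TAO}.

\begin{theorem}
\label{thC}
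Let $\Omega$ be the unit ball and $\alpha>0$. There exist a kernel $g(s)=\gamma\e^{-\gamma s}$, a bilinear operator $\tilde B$ of finite rank satisfying \eqref{B0}-\eqref{B1}, with associated constant $\tilde K$, and a smooth force $f$ with
$$\tilde K^2\|f\|_{-1}^2=36\mu_0,$$
such that \eqref{SYS}-\eqref{G}, with $\tilde B$ in place of $B$, has periodic orbits of arbitrarily large energy. In particular, it has no bounded absorbing set.
\end{theorem}

\begin{proof}
Let $\sqrt\lambda$ be a positive zero of the spherical Bessel function $j_2$. As $P$ ranges over the harmonic homogeneous quadratic polynomials, the fields
$$|x|^{-2}j_2(\sqrt\lambda|x|)\,x\times\nabla P(x)$$
form a five-dimensional space $Y$ on which $A=\lambda I$. Identify $Y\subset\HH$ isometrically with $\R\times\mathbb C^2$, and define
$$N(z,\xi)=\big(\operatorname{Re}(\bar z_1\xi_1-2\bar z_2\xi_2),\;-z_1\xi_0-\bar z_1\xi_2,\;2z_2\xi_0+z_1\xi_1\big).$$
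Direct inspection shows that $\l N(z,\xi),\xi\r=0$. With $P_Y$ the orthogonal projection onto $Y$, we set
$$\tilde B(u,v)=\lambda N(P_Yu,P_Yv),\qquad\gamma=\frac\lambda{1+\alpha\lambda},\qquad f=\lambda(3,0,0).$$
Then \eqref{B0}-\eqref{B1} hold, $\mu_0=\gamma^2$ and $\|f\|_{-1}=3\sqrt\lambda$.

To compute $\tilde K$, write $x_j=|z_j|^2$. Since $|6z_0\operatorname{Re}(z_1^2\bar z_2)|\leq3x_1(x_0+x_2)$,
\begin{align*}
|N(z,z)|^2&=(x_1-2x_2)^2+x_0x_1+x_1x_2+4x_0x_2+x_1^2+6z_0\operatorname{Re}(z_1^2\bar z_2)\\
&\leq2x_1^2+4x_2^2+4x_0(x_1+x_2)\leq4|z|^4,
\end{align*}
with equality for $z_0=z_1=0$. Hence $\tilde K=2\gamma/\sqrt\lambda$, and $\tilde K^2\|f\|_{-1}^2=36\mu_0$.

A bounded function $u(t)=z(\gamma t)\in Y$, together with its history, is a solution provided that
$$z'(t)+\int_0^\infty\e^{-s}z(t-s)\d s+N(z(t),z(t))=(3,0,0).$$
Given $\nu>0$, put $\zeta=i\nu$ and look for $z(t)=(\frac32,\rho_1\e^{\zeta t},\rho_2\e^{2\zeta t})$ with $\rho_1>0$. The three equations become
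$$\rho_1^2-2|\rho_2|^2=\frac32,\qquad
\zeta+\frac1{1+\zeta}-\frac32=\rho_2,\qquad
\Big(2\zeta+\frac1{1+2\zeta}+3\Big)\rho_2=-\rho_1^2.$$
The second one gives
$$\rho_2=\frac{(\zeta-1)(2\zeta+1)}{2(\zeta+1)},\qquad|\rho_2|^2=\frac14+\nu^2.$$
The bracket in the third one equals $4(1+\zeta)^2/(1+2\zeta)$, so that $\rho_1^2=2(1-\zeta^2)=2(1+\nu^2)$. The first equation is then satisfied for every $\nu$. We have found periodic solutions with $\|u(t)\|^2\equiv\frac92+3\nu^2$, and $\nu$ is arbitrary.
\end{proof}

For the true convective term, dissipativity can fail only if the Euler-Voigt equation
\begin{equation}
\label{EV}
M\partial_tv+B(v,v)=0
\end{equation}
has a solution of a rather special kind.

\begin{proposition}
\label{propL}
Assume \eqref{NEC}, and suppose that \eqref{DISS} fails for some $f\in\HH$. Then \eqref{EV} has a nonzero solution $v\in\mathcal C^1(\R,\VV)$ with a primitive $Z$ such that
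\begin{equation}
\label{BP}
\sup_{r>0}\frac1r\int_{-r}^r\|Z(s)\|_1^2\d s<\infty.
\end{equation}
Consequently, if $\Omega$ and $\alpha$ admit no such solution, Theorem \ref{MAIN} holds with no restriction on $f$.
\end{proposition}

\begin{proof}
By Step 2 in the proof of Theorem \ref{thD}, implication \eqref{CLAIM} fails for $\Gamma'=\Gamma+1$, every $\tau=n\geq3$ and every $E_0$. So there are solutions $(u_n,\eta_n)$ with $\int_0^n\Pi_h\,\d t\leq\Gamma'n$ and $R_n=\sqrt{\E_n(0)}\geq n$. By \eqref{FLAT}, $\E_n/R_n^2\to1$ uniformly on $[0,n]$. By Lemma \ref{lemH}, $\int_0^n\|\eta_n\|_\M^2\d t\leq CR_n^2$. The Chebyshev inequality and the weak type bound for the Hardy-Littlewood maximal function provide $t_n\in[n/3,2n/3]$ with
$$\|\eta_n^{t_n}\|_\M^2\leq\frac{CR_n^2}n,\qquad\int_{t_n-r}^{t_n+r}\Pi_h\,\d t\leq Cr,\quad\forall\,r\in(0,1].$$
Fix any $a<\mu_0$ and define $y_n$ by \eqref{Y}. For $n$ large and $t=t_n+s/R_n$, set
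$$v_n(s)=u_n(t)/R_n,\qquad Z_n(s)=y_n(t).$$

All limits below are locally uniform in $s$. By \eqref{ID}, $\|\eta_n^t\|_\M/R_n\to0$, and so $\|v_n\|_*^2\to2$. Since $\sigma$ is arbitrary in \eqref{Y2}, we also have $\|(\phi*u_n)(t)\|_*/R_n\to0$. Therefore \eqref{Y1} and the equation give
$$Z_n'-v_n\to0\ \text{in }\VV,\qquad Mv_n'+B(v_n,v_n)\to0\ \text{in }\VVp,$$
and
$$\int_{-r}^r\|Z_n\|_1^2\d s\leq Cr,\quad\forall\,r\leq R_n.$$
Up to a subsequence, $v_n\to v$ in $L^4$ by the Ascoli theorem, and $Z_n\to Z$ weakly in $L^2_{\rm loc}(\R;\VV)$. By \eqref{B1}, $v_n'\to-M^{-1}B(v,v)$ in $\VV$. Hence $v$ solves \eqref{EV}, $Z'=v$, and \eqref{BP} holds.

If $v$ were zero, we would have $v_n'\to0$, and so $Z_n(s)-Z_n(0)-sv_n(0)\to0$ in $\VV$. Then
$$\liminf_{n\to\infty}\int_{-r}^r\|Z_n\|_*^2\d s\geq\frac43r^3,$$
which contradicts the bound $Cr$ for large $r$. The last assertion follows because \eqref{HYP} enters the proof of Theorem \ref{MAIN} only through \eqref{DISS}.
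\end{proof}

\section{Further Developments}
\label{secF}

\subsection*{I}
We do not know whether \eqref{NSV} is dissipative for every $f$ when $\beta=0$ and $\mu_0<\infty$. Theorem \ref{thC} concerns a modified nonlinearity, and is not a counterexample for \eqref{NSV} itself. By Proposition \ref{propL}, a positive answer would follow if \eqref{EV} had no nonzero solution satisfying \eqref{BP}. Steady solutions never satisfy \eqref{BP} unless they vanish, whereas a time-periodic solution does exactly when its time average is zero.

\subsection*{II}
Corollary \ref{corU} provides the uniform absorbing ball needed to study the double limit $\eps,\beta\to0$. We have not addressed the convergence of the exponential attractors in that limit. The corollary suggests that it holds with no relation between the two parameters.

\begin{thebibliography}{99}

\bibitem{CP} V.V. Chepyzhov, V. Pata,
{\it Some remarks on stability of semigroups arising from linear viscoelasticity},
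Asymptot. Anal. {\bf 46} (2006), 251--273.

\bibitem{CL} I. Chueshov, I. Lasiecka,
{\it Long-time behavior of second order evolution equations with nonlinear damping},
Mem. Amer. Math. Soc. {\bf 195} (2008), no. 912.

\bibitem{CZG} M. Coti Zelati, C.G. Gal,
{\it Singular limits of Voigt models in fluid dynamics},
J. Math. Fluid Mech. {\bf 17} (2015), 233--259.

\bibitem{DAF} C.M. Dafermos,
{\it Asymptotic stability in viscoelasticity},
Arch. Rational Mech. Anal. {\bf 37} (1970), 297--308.

\bibitem{DGP} V. Danese, P.G. Geredeli, V. Pata,
{\it Exponential attractors for abstract equations with memory and applications to viscoelasticity},
arXiv:1410.5051.

\bibitem{DGMP} F. Dell'Oro, O. Goubet, Y. Mammeri, V. Pata,
{\it Global attractors for the Benjamin-Bona-Mahony equation with memory},
arXiv:1705.02112.

\bibitem{DGPT} F. Di Plinio, A. Giorgini, V. Pata, R. Temam,
{\it Navier-Stokes-Voigt equations with memory in 3D lacking instantaneous kinematic viscosity},
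arXiv:1701.07845.

\bibitem{EMZ} M. Efendiev, A. Miranville, S. Zelik,
{\it Exponential attractors for a nonlinear reaction-diffusion system in $\R^3$},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 330} (2000), 713--718.

\bibitem{FGMZ} P. Fabrie, C. Galusinski, A. Miranville, S. Zelik,
{\it Uniform exponential attractors for a singularly perturbed damped wave equation},
Discrete Contin. Dyn. Syst. {\bf 10} (2004), 211--238.

\bibitem{GTM} C.G. Gal, T. Tachim Medjo,
{\it A Navier-Stokes-Voight model with memory},
Math. Methods Appl. Sci. {\bf 36} (2013), 2507--2523.

\bibitem{KT} V.K. Kalantarov, E.S. Titi,
{\it Global attractors and determining modes for the 3D Navier-Stokes-Voight equations},
Chin. Ann. Math. Ser. B {\bf 30} (2009), 697--714.

\bibitem{NS} J.A. Nohel, D.F. Shea,
{\it Frequency domain methods for Volterra equations},
Adv. Math. {\bf 22} (1976), 278--304.

\bibitem{OSK} A.P. Oskolkov,
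{\it The uniqueness and solvability in the large of boundary value problems for the equations of motion of aqueous solutions of polymers},
Zap. Nau\v{c}n. Sem. LOMI {\bf 38} (1973), 98--136.

\bibitem{PAT} V. Pata,
{\it Exponential stability in linear viscoelasticity with almost flat memory kernels},
Commun. Pure Appl. Anal. {\bf 9} (2010), 721--730.

\bibitem{TAO} T. Tao,
{\it Finite time blowup for an averaged three-dimensional Navier-Stokes equation},
J. Amer. Math. Soc. {\bf 29} (2016), 601--674.

\bibitem{TEM} R. Temam,
{\it Navier-Stokes equations. Theory and numerical analysis},
AMS Chelsea Publishing, Providence, 2001.

\end{thebibliography}

\end{document}
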